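\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{egintro}[thmintro]{Example}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lma]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\title{Dynamical comparison for amenable actions of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every amenable minimal action of a countable non-amenable linear group on a compact Hausdorff space has dynamical comparison. Nothing is assumed about the dimension of the space. If the space is metrizable and the action is topologically free, it follows that the crossed product is a Kirchberg algebra satisfying the UCT. This settles, for all linear groups, the problem of whether such crossed products are automatically classifiable. The method also covers all non-amenable subgroups of mapping class groups, and many wreath products. Its main tool is a continuous matching theorem, obtained from the equilibria of an auction with non-linear offers.
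\end{abstract}
\maketitle

\section{Introduction}

Dynamical comparison was formulated by Kerr in \cite{Kerr} as a counterpart, for actions on compact spaces, of strict comparison for C*-algebras. For an action $G\curvearrowright X$ without invariant probability measures it has a simple meaning: given any non-empty open set $U$, one can cover $X$ by finitely many open sets that have pairwise disjoint translates inside $U$. If the action is minimal and topologically free, this makes the reduced crossed product purely infinite (\cite{Ma}).

The property is of particular interest for amenable actions of non-amenable groups, whose crossed products are nuclear and have no traces. When the algebra acted upon is simple, the theory of such actions relies on regularity of that algebra. In \cite{GKV}, strict comparison is the hypothesis under which amenability splits into tracial amenability and equivariant property (SI), and the pure infiniteness theorems of \cite{GGKNV,GarZ} assume $\mathcal Z$-stability. No such hypothesis is available for $C(X)$, and already for $G=\Z$ the crossed product can fail to be $\mathcal Z$-stable when $X$ is infinite-dimensional (\cite{GiolKerr}). For non-amenable groups, on the other hand, regularity is expected to be automatic. Whether every free, minimal, amenable action of a non-amenable group has dynamical comparison and a classifiable crossed product is asked in \cite[Problems XXXII(2) and XXXIII]{STW}; see also \cite{GarNotes}.

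There are two main partial answers. Elek and Tim\'ar \cite{ET} recently settled the problem for actions on the Cantor set, following the work of Glasner and Liu \cite{GL} on amenable groups. For arbitrary compact metrizable spaces, Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} proved comparison for groups with \emph{paradoxical towers}, such as acylindrically hyperbolic groups and many lattices, and for direct products of these with arbitrary groups. This leaves out groups as basic as $\Z^2\rtimes \mathrm{SL}_2(\Z)$. We solve the problem here for all linear groups.

\begin{thmintro}\label{thm:linear}
Let $G$ be a countable non-amenable group which is linear over some field. Then every amenable minimal action of $G$ on a compact Hausdorff space has dynamical comparison.
\end{thmintro}

\begin{corintro}\label{cor:Kirchberg}
Let $G$ be a countable non-amenable linear group, and let $G\curvearrowright X$ be an amenable, minimal, topologically free action on a compact metrizable space. Then $C(X)\rtimes G$ is a unital Kirchberg algebra satisfying the UCT. In particular, it is $\mathcal Z$-stable and classified by $K$-theory.
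\end{corintro}

Every countable linear group is exact (\cite{GHW}), and so admits actions of this kind (\cite{RS}). We deduce Theorem~\ref{thm:linear} from a criterion that does not mention linearity. It uses the following slight weakening of the paradoxical towers of \cite{GGKN}, where the sets $dA_a$ are also required to be disjoint for different values of $a$.

\begin{df}[Bounded Towers]
A group $Q$ has \emph{bounded towers} if there is $n\in\N$ with the following property. For every finite set $D\subseteq Q$ there are $A_1,\dots,A_n\subseteq Q$ and $g_1,\dots,g_n\in Q$ such that $Q=\bigcup_a g_aA_a$ and such that, for each $a$, the sets $dA_a$, for $d\in D$, are pairwise disjoint.
\end{df}

We say that a group has \emph{locally subexponential growth} if all its finitely generated subgroups have subexponential growth.

\begin{thmintro}\label{thm:general}
Let $G$ be a countable group. Suppose that some finite index subgroup $G_0$ has normal subgroups $N\subseteq M$ such that:
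\begin{enumerate}
\item $N$ has locally subexponential growth,
\item $G_0/M$ has bounded towers,
\item the subgroup $H=\{h\in G_0\colon [h,m]\in N\text{ for all }m\in M\}$ has infinite image in $G_0/M$.
\end{enumerate}
Then every amenable minimal action of $G$ on a compact Hausdorff space has dynamical comparison.
\end{thmintro}

Taking $N$ to be trivial recovers the result of \cite{GGKN} on direct products. Taking $N=M$ covers every extension of an infinite group with bounded towers by a group of locally subexponential growth. Linear groups need the full statement, because their solvable radical may grow exponentially. Here are two further classes of examples.

\begin{egintro}\label{eg:more}
Theorem~\ref{thm:general}, and hence the conclusion of Corollary~\ref{cor:Kirchberg}, applies to the following groups:
\begin{enumerate}
\item all restricted wreath products $A\wr Q$ of countable groups, where $A$ has locally subexponential growth and $Q$ is acylindrically hyperbolic;
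\item all non-amenable subgroups of the mapping class group of a closed orientable surface.
\end{enumerate}
\end{egintro}

The use of amenability to turn towers in a group into open subsets of $X$ is taken from \cite{GGKN}. This cannot suffice for our purposes, for the following reason.

\begin{propintro}\label{prop:notowers}
A group with an infinite amenable normal subgroup does not have bounded towers.
\end{propintro}

Once the towers of $G_0/M$ have been used, one is therefore left with a matching problem along the orbits of $M$. On the Cantor set, such problems are solved for groups of subexponential growth by the augmenting paths of Downarowicz and Zhang \cite{DZ}, and Naryshkin \cite{Nar} treated minimal actions of groups of polynomial growth in any dimension. We need a version that assumes neither minimality nor freeness, and whose constants depend on neither the space nor the group. We obtain it from an auction. Each point of $X$ names a real bid, and its offer for a target is this bid distorted by a homeomorphism of $\R$ that depends on the group element leading to the target. The homeomorphisms are chosen to satisfy no short relation at any point, so that ties cannot close up into short cycles, whatever the dimension of $X$. Equilibria of markets with non-linear utilities, and their stability under minima, go back to Demange and Gale \cite{DG}. The growth estimate that bounds the bids is in the spirit of \cite{DZ}.

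We do not settle the problem for arbitrary non-amenable groups. Our methods leave it open even for general groups containing $F_2$.

\section{Preliminaries}

Throughout, $X$ is a non-empty compact Hausdorff space, and groups are countable and discrete. An action $G\curvearrowright X$ is \emph{amenable} if for every finite set $K\subseteq G$ and every $\varepsilon>0$ there is a continuous map $\mu\colon X\to\Prob(G)\subseteq\ell^1(G)$ such that $\|\mu_{gx}-g\mu_x\|_1<\varepsilon$ for all $x\in X$ and $g\in K$. Amenability passes to subgroups, and an amenable action of a non-amenable group has no invariant probability measure; see \cite[Chapter 4]{BO}.

Given an open set $U\subseteq X$ and $C\in\N$, we write $X\prec^C U$ if there are open sets $V_1,\dots,V_p$ covering $X$ and elements $g_1,\dots,g_p\in G$ such that
\[
\sum_{i=1}^p 1_{g_iV_i}\leq C\cdot 1_U .
\]
An action without invariant probability measures has \emph{dynamical comparison} if $X\prec^1U$ for every non-empty open set $U$. For minimal actions, a uniform bound on $C$ is enough. This is a variant of an observation used in \cite{Nar,GGKN}.

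\begin{lma}\label{lma:mult}
Let $G\curvearrowright X$ be minimal, with $X$ infinite. Suppose that there is $C\in\N$ such that $X\prec^CU$ for every non-empty open set $U$. Then $X\prec^1U$ for every non-empty open set $U$.
\end{lma}

\begin{proof}
The space $X$ has no isolated points, so every orbit meets $U$ in an infinite set. We can thus find a non-empty open set $U'$ and elements $h_{a,b}\in G$, for $1\leq a,b\leq C$, such that the sets $h_{a,b}U'$ are pairwise disjoint and contained in $U$. Let $(V_i,g_i)_{i\leq p}$ witness $X\prec^CU'$, let $(f_i)$ be a partition of unity subordinate to $(V_i)$, and put $F_i=f_i\circ g_i^{-1}$. For $\tau\subseteq\{1,\dots,p\}$ with $1\leq|\tau|\leq C$, let $O_\tau\subseteq U'$ be the open set on which $F_i>0$ and $F_i>F_j$ for all $i\in\tau$ and $j\notin\tau$. Distinct sets $\tau$ of the same cardinality give disjoint sets $O_\tau$. If $f_i(x)>0$, then $g_ix\in O_\tau$ for $\tau=\{j\colon F_j(g_ix)>0\}$. Hence the sets $g_i^{-1}O_\tau$, for $i\in\tau$, cover $X$. Translate $g_i^{-1}O_\tau$ by $h_{a,b}g_i$, where $a=|\tau|$ and $b$ is the position of $i$ in $\tau$. These translates are pairwise disjoint subsets of $U$.
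\end{proof}

Groups of locally subexponential growth are amenable, and so they contain finite sets that are as invariant as desired under both left and right translations. The next lemma provides the homeomorphisms for the auction.

\begin{lma}\label{lma:free}
Let $\mathbb F$ be the free group on a finite set, let $\ell\in\N$, and let $0<\eta<1/2$. There is an action $\sigma$ of $\mathbb F$ on $\R$ by increasing homeomorphisms such that
\[
0<|\sigma_w(t)-t|<\eta
\]
for all $t\in[-1,2]$ and all non-trivial $w\in\mathbb F$ of length at most $\ell$.
\end{lma}

\begin{proof}
Put $u_\varepsilon=\left(\begin{smallmatrix}1&\varepsilon\\0&1\end{smallmatrix}\right)$ and $v_\varepsilon=\left(\begin{smallmatrix}1&0\\\varepsilon&1\end{smallmatrix}\right)$, and send the $j$-th generator of $\mathbb F$ to $u_\varepsilon^jv_\varepsilon u_\varepsilon^{-j}$. This defines a representation $w\mapsto w(\varepsilon)\in\mathrm{SL}_2(\R)$ which is polynomial in $\varepsilon$, trivial for $\varepsilon=0$, and faithful for $\varepsilon=2$. For $w\neq1$ we therefore have $w(\varepsilon)=1+\varepsilon^kY+O(\varepsilon^{k+1})$, with $k\geq1$ and with $Y$ non-zero and of trace zero. The corresponding M\"obius transformation satisfies
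\[
w(\varepsilon)\cdot t-t=\varepsilon^k\big(Y_{12}+(Y_{11}-Y_{22})t-Y_{21}t^2\big)+O(\varepsilon^{k+1})
\]
uniformly on compact sets, and the polynomial in brackets is non-zero. Choose a compact interval avoiding the zeros of these polynomials for all $w\neq 1$ of length at most $\ell$, and identify it with $[-2,3]$ by an increasing affine map. For small $\varepsilon>0$, each such $w$ moves every point of $[-2,3]$ by a non-zero amount smaller than $\eta$. Restrict the generators to $[-2,3]$ and extend them to increasing homeomorphisms of $\R$. The extensions and their inverses agree with the M\"obius transformations on $[-3/2,5/2]$, so words of length at most $\ell$ are unchanged on $[-1,2]$.
\end{proof}

\section{Results and Examples}

We first prove two matching results, which together give Theorem~\ref{thm:general}. We then verify its hypotheses for linear groups and for the groups in Example~\ref{eg:more}.

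\begin{prop}\label{prop:matching}
Let $N$ be a group of locally subexponential growth acting on $X$. Let $A\subseteq X$ be closed, let $(B_i)_{i\in I}$ be a finite family of open sets, and let $\omega$ be a finitely supported probability measure on $N$ such that
\[
\sum_{i\in I}\sum_{n\in N}\omega(n)1_{B_i}(nx)\geq6\qquad\text{for all }x\in A.
\]
Then $A$ is covered by open sets $V_{i,n}$, for $i\in I$ and $n\in\supp\omega$, such that for each $i$ the sets $nV_{i,n}$ are pairwise disjoint subsets of $B_i$.
\end{prop}

\begin{proof}
Put $\omega_i=\omega$ for $i\in I$, and add six new indices to $I$, each with $B_i=X\setminus A$ and $\omega_i=\delta_1$. Then
\begin{equation}\label{eq:six}
\sum_{i,n}\omega_i(n)1_{B_i}(nx)\geq6\qquad\text{for all }x\in X.
\end{equation}
Put $L_i=\supp\omega_i$. It suffices to cover all of $X$ by sets $V_{i,n}$, for $n\in L_i$, as in the statement, since those with a new index will miss $A$. By compactness there are closed sets $B_i^0\subseteq B_i$ which still satisfy \eqref{eq:six}. Choose continuous functions $\varphi_i\colon X\to[0,1]$ with $\varphi_i=1$ on $B_i^0$ and $\supp\varphi_i\subseteq B_i$.

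Let $L=\bigcup_iL_i$ and $S=L^{-1}L$. Choose $r\geq1$ with $|S^r|<2^r$, and a non-empty finite set $\Phi\subseteq N$ with $|L\Phi|\leq\frac65|\Phi|$. Put $\eta=1/(4r)$ and fix $\ell>\max\{|S^r|,|\Phi|\}$. Let $\sigma$ be given by Lemma~\ref{lma:free} for the free group on the set of \emph{labels} $\{(i,n)\colon i\in I,\ n\in L_i\}$, the length $6\ell$, and $\eta$.

Consider the bipartite graph whose vertices are the \emph{buyers} $h\in N$ and the \emph{items} $(i,g)\in I\times N$, and in which $h$ is joined to $(i,nh)$ by an edge with label $(i,n)$, for each $n\in L_i$. Distinct edges at a vertex have distinct labels. Given \emph{bids} $b\colon N\to[0,1]$, we say that $h$ \emph{leads} at the item $(i,nh)$ if
\[
\sigma_{(i,n)}(b(h))\geq\sigma_{(i,n')}(b(n'^{-1}nh))\qquad\text{for all }n'\in L_i .
\]
Let $\Gamma(b)$ be the subgraph formed by the edges that join each item to its leaders. We record two facts.
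\begin{enumerate}[label=(\alph*)]
\item If $h$ leads at an item adjacent to $h'$, then $b(h')<b(h)+\eta$.
\item If a path in $\Gamma(b)$ without backtracking goes from a buyer $h$ to a buyer $h'$, then $b(h')=\sigma_w(b(h))$. Here $w$ is the reduced word formed by the labels along the path, composed from right to left, and inverted on edges traversed from an item to a buyer. In particular, $\Gamma(b)$ has no cycle through at most $\ell$ buyers.
\end{enumerate}

\smallskip
\emph{Step 1: a finite auction.} Fix $x\in X$, and call an item $(i,g)$ \emph{available} if $gx\in B_i^0$. Consider the functions $b\colon N\to[0,1]$ which equal $1$ outside $S^r$, and for which every buyer $h$ with $b(h)<1$ leads at three or more available items. They form a compact set containing the constant function $1$. Let $b$ be one of them that minimizes $\sum_{h\in S^r}b(h)$. A buyer $h\in S^r$ with $b(h)>0$ is then the sole leader at no more than two available items, for otherwise $b(h)$ could be lowered slightly.

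We claim that $b(1)<1/2$. Suppose not, and for $0\leq j\leq r$ put
\[
T_j=\{h\in S^j\colon b(h)\geq 1/2-j\eta\}.
\]
Let $j<r$. Give the edge with label $(i,n)$ the weight $\omega_i(n)$. The total weight at each item is $1$, so \eqref{eq:six} shows that at least $6|T_j|$ available items are adjacent to $T_j$. By (a), all their leaders belong to $T_{j+1}$. At most $2|T_{j+1}|$ of these items have a sole leader. Fewer than $|T_{j+1}|$ have several leaders, because these items and their leaders span a forest in $\Gamma(b)$ by (b). Thus $|T_{j+1}|\geq2|T_j|$. As $T_0=\{1\}$, we get $|S^r|\geq2^r$, which is a contradiction.

Put $P=\{h\colon b(h)<1/2\}$, so that $1\in P\subseteq S^r$. Let $\mathcal C$ be the connected component in $\Gamma(b)$ of some $h\in P$. By (b), a buyer joined to $h$ by a path through at most $\ell$ buyers bids less than $1/2+\eta<1$, and hence lies in $S^r$. Since $\ell>|S^r|$, the component $\mathcal C$ is a tree with fewer than $\ell$ buyers, all bidding less than $1$. Fix a buyer $h_0$ in $\mathcal C$, and for each buyer $h'$ in $\mathcal C$ write $b(h')=\sigma_{w_{h'}}(b(h_0))$, where $w_{h'}$ is the word along the path from $h_0$ to $h'$.

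Some buyer in $\mathcal C$ bids $0$. Otherwise, replace each $b(h')$ by $\sigma_{w_{h'}}(t)$, with $t$ slightly smaller than $b(h_0)$. The leaders at an item of $\mathcal C$ remain tied, because $\mathcal C$ is a tree, and they remain ahead of the other buyers by continuity. Buyers outside $\mathcal C$ keep their leads, because no bid has increased. This contradicts minimality.

We may therefore choose $h_0$ with $b(h_0)=0$ in each such component. Then every $h\in P$ satisfies $b(h)=\sigma_{w_h}(0)<\eta$, where $w_h$ has length at most $2\ell$. By (a), if $h\in P$ leads at an item, then all buyers adjacent to that item belong to $P$. For $t\in[0,2]$, define
\[
b^t(h)=\min\{1,\sigma_{w_h}(t)\}\ \text{ for }h\in P,\qquad b^t(h)=1\ \text{ for }h\notin P.
\]
These bids depend continuously on $t$, and satisfy $b^0(1)<1$ and $b^2\equiv1$. Moreover:
\begin{enumerate}[label=(\alph*),start=3]
\item If $b^t(h)<1$, then $h$ leads for $b^t$ at every item at which it leads for $b$.
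\end{enumerate}
Indeed, let $h'$ be adjacent to such an item, and let $\lambda$ and $\lambda'$ be the labels of the edges from $h$ and $h'$ to it. Then $h'\in P$, and the word $w=(\lambda'w_{h'})^{-1}\lambda w_h$ has length at most $6\ell$ and satisfies $\sigma_w(0)\geq0$. Either $w$ is trivial or $\sigma_w$ has no fixed point in $[0,2]$. In both cases $\sigma_w(t)\geq t$, and so
\[
\sigma_\lambda(b^t(h))=\sigma_{\lambda w_h}(t)\geq\sigma_{\lambda'w_{h'}}(t)\geq\sigma_{\lambda'}(b^t(h')).
\]

\smallskip
\emph{Step 2: continuous bids.} Write $P_x$ and $b_x^t$ for the objects just constructed. For each $h\in P_x$ select three available items at which $h$ leads for $b$, and let $\mathcal I_x$ be the set of all selected items. Define continuous functions on $X$ by
\[
t_x(z)=2-2\min_{(i,g)\in\mathcal I_x}\varphi_i(gz),\qquad
\beta_x(y)=\min_{h\in P_x}b_x^{\,t_x(h^{-1}y)}(h).
\]
Since $t_x(x)=0$, we have $\beta_x(x)<1$. By compactness, the minimum $\beta$ of finitely many of the functions $\beta_x$ satisfies $\beta<1$ everywhere. For each label $(i,n)$, let $C_{i,n}$ be the closed set of all $y\in X$ such that $ny\in\supp\varphi_i$ and
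\[
\sigma_{(i,n)}(\beta(y))\geq\sigma_{(i,n')}(\beta(n'^{-1}ny))\qquad\text{for all }n'\in L_i.
\]

Every $y\in X$ lies in at least three of the sets $C_{i,n}$. To see this, choose $x$ and $h\in P_x$ attaining the minimum, so that $\beta(y)=b_x^t(h)$ with $z=h^{-1}y$ and $t=t_x(z)$. By the definition of $\beta$, we have $\beta(h'z)\leq b^t_x(h')$ for all $h'\in N$, with equality for $h'=h$. By (c), the buyer $h$ leads for the bids $h'\mapsto\beta(h'z)$ at each of its three selected items $(i,nh)$. Since $\beta(y)<1$ we have $t<2$, and so $\varphi_i(ny)>0$ for these items. Thus $y\in C_{i,n}$ for all three.

\smallskip
\emph{Step 3: breaking ties.} For $z\in X$, let $\Gamma_z$ be the graph which joins $h\in\Phi$ to $(i,nh)$ whenever $hz\in C_{i,n}$. It is a forest, by (b) applied to the bids $h\mapsto\beta(hz)$. Root each component at a buyer. For $h\in\Phi$, put $p_{h,i,n}=1$ if $(i,nh)$ is a child of $h$, and $p_{h,i,n}=0$ otherwise. Each vertex has at most one parent, so
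\begin{equation}\label{eq:parent}
\sum_{(h,n)\colon nh=g}p_{h,i,n}\leq1\ \text{ for all }(i,g),\qquad
\sum_{(i,n)\colon hz\in C_{i,n}}(1-p_{h,i,n})\leq1\ \text{ for all }h\in\Phi.
\end{equation}
The sets $C_{i,n}$ are closed, so the same numbers satisfy \eqref{eq:parent} at all points near $z$. Both conditions are convex. A partition of unity therefore gives continuous functions $p_{h,i,n}\colon X\to[0,1]$ whose values at $z$ satisfy \eqref{eq:parent}, for every $z\in X$. Put
\[
q_{i,n}(y)=\frac1{|\Phi|}\sum_{h\in\Phi}p_{h,i,n}(h^{-1}y),\qquad
V_{i,n}=\{y\in X\colon q_{i,n}(y)>3/5\text{ and }ny\in B_i\}.
\]
Averaging the second inequality in \eqref{eq:parent} gives $\sum_{(i,n)\colon y\in C_{i,n}}(1-q_{i,n}(y))\leq1$. This sum has at least three terms, so one of them has $q_{i,n}(y)\geq2/3$. Hence the sets $V_{i,n}$ cover $X$. The first inequality gives
\[
\sum_{n\in L_i}q_{i,n}(n^{-1}y)=\frac1{|\Phi|}\sum_{g\in L\Phi}\ \sum_{(h,n)\colon nh=g}p_{h,i,n}(g^{-1}y)\leq\frac65 .
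\]
Thus, for fixed $i$, no point lies in two of the sets $nV_{i,n}$.
\end{proof}

The second result allows boundedly many moves outside $N$, in a group that may grow exponentially. It is important that the constants depend only on the number of these moves.

\begin{prop}\label{prop:rounds}
Let $M$ be a group acting on $X$, and let $N$ be a normal subgroup of locally subexponential growth. Let $Z=\{z_1,\dots,z_s\}\subseteq M$, and put $R=s^2+1$. Let $I_1,\dots,I_R$ be disjoint finite sets, and let $B_\alpha\subseteq X$ be open for each $\alpha\in\bigcup_lI_l$. Suppose that
\[
\sum_{\alpha\in I_l}\sum_{z\in Z}\nu(z^{-1}B_\alpha)>7s^3
\]
for all $l$ and all $N$-invariant Radon probability measures $\nu$ on $X$. Then $X$ is covered by finitely many open sets $V_{\alpha,m}$, with $m\in M$, such that for each $\alpha$ the sets $mV_{\alpha,m}$ are pairwise disjoint subsets of $B_\alpha$.
\end{prop}

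\begin{proof}
The $N$-invariant probability measures form a compact set. Hence there are continuous functions $0\leq\psi_\alpha\leq1$, with supports $B_\alpha^0\subseteq B_\alpha$, such that the hypothesis still holds with $\int\psi_\alpha\circ z\,d\nu$ in place of $\nu(z^{-1}B_\alpha)$. It follows that every sufficiently left invariant finite set $F\subseteq N$ satisfies
\begin{equation}\label{eq:density}
\frac1{|F|}\sum_{\alpha\in I_l}\sum_{i=1}^s|\{n\in F\colon z_inx\in B_\alpha^0\}|>7s^3\qquad\text{for all }x\in X\text{ and all }l,
\end{equation}
since otherwise a limit of empirical measures would violate that inequality.

Put $K=Z^{-1}Z$, so that $|K|\leq s^2$, and write $F^c=cFc^{-1}$. We choose finite subsets $F_l,W_l,E_l$ of $N$ for $l=R,\dots,1$, in decreasing order, starting from $E_{R+1}=\{1\}$. Let $F_l$ satisfy \eqref{eq:density}, and be so right invariant that
\begin{equation}\label{eq:right}
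s|I_l|\sum_{c\in K}|F_l^c\setminus F_l^ce^{-1}|\leq|F_l|\qquad\text{for all }e\in E_{l+1}.
\end{equation}
Let $W_l$ be a finite symmetric set containing $1$ and $\bigcup_{c\in K}F_l^c$, and put $E_l=W_l^2E_{l+1}$.

We now construct, in increasing order, closed sets $A_1\supseteq\dots\supseteq A_{R+1}$ and open sets $\Omega_1\supseteq\dots\supseteq\Omega_{R+1}$, with $A_1=\Omega_1=X$, such that:
\begin{enumerate}[label=(\roman*)]
\item $E_lA_l\subseteq\Omega_l$,
\item $A_l\setminus A_{l+1}$ is covered by sets $V_{\alpha,m}$ as in the statement, with $\alpha\in I_l$,
\item for every $x\in A_l$ there is $c\in K$ with $cx\in\Omega_l\setminus\Omega_{l+1}$.
\end{enumerate}
This will finish the proof. Indeed, for a point of $A_{R+1}$, condition (iii) would give $R>|K|$ distinct elements of $K$. So $A_{R+1}$ is empty, and (ii) gives the required cover.

Suppose that $A_l$ and $\Omega_l$ have been constructed, and write $F=F_l$, $W=W_l$ and $E=E_{l+1}$. By (i), there is a continuous function $f\colon X\to[0,1]$ which equals $1$ on a neighbourhood of $WEA_l$ and vanishes outside the open set $\{x\colon Wx\subseteq\Omega_l\}$. For $\alpha\in I_l$ and $j\leq s$, put
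\begin{align*}
B_{\alpha,j}&=\{y\in B_\alpha\colon f(z_j^{-1}y)>1/2,\text{ and }f(z_{k}^{-1}y)<1/2\text{ for all }k<j\},\\
B^0_{\alpha,j}&=\{y\in B^0_\alpha\colon f(z_j^{-1}y)=1,\text{ and }f(z_{k}^{-1}y)=0\text{ for all }k<j\}.
\end{align*}
For fixed $\alpha$, the open sets $B_{\alpha,j}$ are pairwise disjoint and contain the closed sets $B^0_{\alpha,j}$. The function
\[
d(x)=\frac1{|F|}\sum_{\alpha\in I_l}\sum_{j=1}^s\sum_{c\in K}|\{n\in F^c\colon z_jnx\in B^0_{\alpha,j}\}|
\]
is upper semicontinuous, so the set $Y=\{x\colon d(x)\geq7s^2\}$ is closed. By \eqref{eq:right}, we have $d\geq7s^2-1\geq6|K|$ on $E^{-1}Y$. We can thus apply Proposition~\ref{prop:matching} to the closed set $E^{-1}Y$, the open sets $z_j^{-1}B_{\alpha,j}$, and the measure $\omega=(|K||F|)^{-1}\sum_{c\in K}1_{F^c}$. We obtain open sets $V_{\alpha,j,n}$ covering $E^{-1}Y$ such that, for each $\alpha$, the sets $z_jnV_{\alpha,j,n}$ are pairwise disjoint subsets of $B_\alpha$. Let $V_{\alpha,m}$ be the union of those with $z_jn=m$, and set
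\[
A_{l+1}=A_l\setminus\bigcup_{\alpha\in I_l,\,m}V_{\alpha,m},\qquad
\Omega_{l+1}=\{x\colon Wx\subseteq\operatorname{int}f^{-1}(1)\}\setminus Y.
\]
Then $EA_{l+1}\subseteq\Omega_{l+1}\subseteq\Omega_l$, and (ii) holds.

To prove (iii), let $x\in A_l$. By \eqref{eq:density}, there is $i\leq s$ such that
\begin{equation}\label{eq:slot}
\sum_{\alpha\in I_l}|\{n\in F\colon z_inx\in B_\alpha^0\}|>7s^2|F|.
\end{equation}
For $j\leq i$ put $c_j=z_j^{-1}z_i\in K$ and $x_j=c_jx$, so that $z_j^{-1}z_iFx=F^{c_j}x_j$. Let $j$ be the least index such that $f$ does not vanish identically on $F^{c_j}x_j$. Such an index exists, because $f=1$ on $Fx$. As $W$ is symmetric and contains $F^{c_j}$, the choice of $f$ gives $x_j\in\Omega_l$.

Suppose that $x_j\in\Omega_{l+1}$. Then $f=1$ on $F^{c_j}x_j$, while $f=0$ on $F^{c_k}x_k$ for $k<j$. Therefore, whenever $n\in F$ and $z_inx\in B_\alpha^0$, the point $z_inx=z_j(c_jnc_j^{-1})x_j$ lies in $B^0_{\alpha,j}$. By \eqref{eq:slot} we get $x_j\in Y$, which contradicts $x_j\in\Omega_{l+1}$. Thus $c_jx\in\Omega_l\setminus\Omega_{l+1}$, as desired.
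\end{proof}

We dispose of Proposition~\ref{prop:notowers} first, since it is used in the proof of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Proposition~\ref{prop:notowers}]
Let $N$ be an infinite normal subgroup of $Q$ with a left invariant mean $\mathfrak m$, and suppose that $Q$ has bounded towers with constant $n$. Apply the definition to a set $D\subseteq N$ with $|D|>n$. For each $a$, the sets $N\cap g_adA_a$, for $d\in D$, are pairwise disjoint. They are the translates of $N\cap g_aA_a$ by the elements $g_adg_a^{-1}\in N$. Hence $\mathfrak m(N\cap g_aA_a)\leq1/|D|$, and the $n$ sets $g_aA_a$ cannot cover $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n$ be the constant for the towers of $G_0/M$. We claim that, for every amenable action $G_0\curvearrowright X$ and every open set $U$ with $G_0U=X$, we have $X\prec^{3n^2}U$.

By compactness there are a finite set $Q\subseteq G_0$, whose elements lie in distinct cosets of $M$, and a finite set $Z\subseteq M$, such that the sets $(qz)^{-1}U$, for $q\in Q$ and $z\in Z$, cover $X$. Put $s=|Z|$ and $J=(s^2+1)(7s^3+1)$. By (3), we can choose $k_1,\dots,k_J\in H$ successively so that the cosets $qk_jM$, for $q\in Q$ and $j\leq J$, are pairwise distinct. Put $B_{j,q}=(qk_j)^{-1}U$.

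Since $k_j\in H$, we can write $k_j^{-1}zk_j=zn_{j,z}$ with $n_{j,z}\in N$. For fixed $j$, the sets
\[
(qzk_j)^{-1}U=n_{j,z}^{-1}z^{-1}B_{j,q},\qquad q\in Q,\ z\in Z,
\]
cover $X$. Thus $\sum_{q,z}\nu(z^{-1}B_{j,q})\geq1$ for every $N$-invariant probability measure $\nu$. Divide $\{1,\dots,J\}$ into $s^2+1$ blocks of size $7s^3+1$, and apply Proposition~\ref{prop:rounds}. We get finitely many open sets $V_{j,q,m}$ covering $X$, with $m\in M$, such that for each pair $(j,q)$ the sets $qk_jmV_{j,q,m}$ are pairwise disjoint subsets of $U$.

Next, apply (2) to the set of cosets $qk_jM$ and take preimages in $G_0$. This gives sets $A_1,\dots,A_n\subseteq G_0$, each a union of cosets of $M$, and elements $g_1,\dots,g_n$, such that $G_0=\bigcup_ag_aA_a$ and such that, for each $a$, the sets $qk_jA_a$ are pairwise disjoint. Choose a continuous map $\mu\colon X\to\Prob(G_0)$ with $\|\mu_{gx}-g\mu_x\|_1<1/(6n)$ whenever $g$ is one of the elements $g_a^{-1}$, or one of the finitely many elements $qk_jm$ above. Put
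\[
T_a=\{x\in X\colon\mu_x(A_a)>1/(2n)\}.
\]
For every $x$ there is $a$ with $\mu_x(g_aA_a)\geq1/n$, and then $g_a^{-1}x\in T_a$. Therefore the open sets $g_a(T_a\cap V_{j,q,m})$ cover $X$. Translate each of them by $qk_jmg_a^{-1}$, which gives the subset $qk_jm(T_a\cap V_{j,q,m})$ of $U$. If $y$ lies in this subset, then
\[
\mu_y(qk_jA_a)=\mu_y(qk_jmA_a)>\frac1{2n}-\frac1{6n}=\frac1{3n}.
\]
For fixed $y$ and $a$, this holds for fewer than $3n$ pairs $(j,q)$, and each pair allows at most one $m$. So $y$ lies in at most $3n^2$ of the translates, and the claim is proved.

Now let $G\curvearrowright X$ be amenable and minimal, and let $U$ be non-empty and open. Write $G=\bigcup_{t\in T}G_0t$ with $|T|=[G:G_0]$. The claim applies to $U'=\bigcup_{t\in T}tU$. If $(V_i,g_i)$ witnesses $X\prec^{3n^2}U'$, then the sets $V_i\cap g_i^{-1}tU$ and the elements $t^{-1}g_i$ witness $X\prec^{3n^2|T|}U$. The group $G_0/M$ is infinite by (3), and hence non-amenable by Proposition~\ref{prop:notowers}. It follows that $X$ carries no invariant probability measure, and in particular is infinite. Lemma~\ref{lma:mult} finishes the proof.
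\end{proof}

We turn to the construction of towers. The first lemma reduces it to one simple factor at a time.

\begin{lma}\label{lma:intersect}
Let $M_1$ and $M_2$ be normal subgroups of $G$. If $G/M_1$ and $G/M_2$ have bounded towers, then so does $G/(M_1\cap M_2)$.
\end{lma}

\begin{proof}
We identify subsets of the quotients with their preimages in $G$. Let $D\subseteq G$ be finite. Choose towers $(A_a,g_a)_{a\leq n_1}$ in $G/M_1$ for the image of $D$, and then towers $(A_b',g_b')_{b\leq n_2}$ in $G/M_2$ for the image of $\bigcup_aDg_a^{-1}$. Put $A_{a,b}=A_a\cap g_a^{-1}A_b'$. Given $g\in G$, choose $b$ with $g_b'^{-1}g\in A'_b$, and then $a$ with $g_a^{-1}g_b'^{-1}g\in A_a$. This shows that the $n_1n_2$ sets $g_b'g_aA_{a,b}$ cover $G$. If $d,d'\in D$ differ modulo $M_1$, then $dA_a$ and $d'A_a$ are disjoint. If they differ modulo $M_2$, then $dg_a^{-1}A_b'$ and $d'g_a^{-1}A'_b$ are disjoint. In either case $dA_{a,b}\cap d'A_{a,b}=\emptyset$.
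\end{proof}

The second lemma uses proximal elements as in the proof of the Tits alternative \cite{Tits}. For lattices, related towers were built in \cite{GGKN}. We identify algebraic groups with their groups of points, and refer to \cite{Borel} for their structure theory.

\begin{lma}\label{lma:simple}
Let $\mathbf S$ be a connected simple algebraic group of adjoint type over a countable algebraically closed field $k$. Then every non-amenable Zariski dense subgroup $Q\subseteq\mathbf S$ has bounded towers.
\end{lma}

\begin{proof}
Realize $\mathbf S$ inside $\mathrm{SL}_d(k)$, and let $Q_0\subseteq Q$ be finitely generated and non-amenable. Some $\gamma\in Q_0$ has an eigenvalue that is not a root of unity. Indeed, only finitely many roots of unity have degree at most $d$ over a given finitely generated field (\cite[Section 2]{Tits}). If there were no such $\gamma$, the trace would thus take finitely many values on each irreducible subquotient of $k^d$. By Burnside's theorem, $Q_0$ would act on each of them through a finite group, and so it would be virtually unipotent, hence amenable.

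There is an absolute value on $k$ for which this eigenvalue does not have modulus $1$. Such an absolute value exists on the subfield generated by the eigenvalue (by Kronecker's theorem, if the eigenvalue is algebraic). It extends to $k$, since non-archimedean absolute values extend to all field extensions, and embeddings into $\C$ extend to countable extensions. As $\det\gamma=1$, the largest modulus of an eigenvalue of $\gamma$ exceeds $1$. Suppose that it is attained by $p$ eigenvalues, counted with multiplicity. On $\bigwedge^pk^d$, the element $\gamma$ then has a unique eigenvalue $\lambda$ of largest modulus, which is simple and satisfies $|\lambda|>1$. Let $V$ be the composition factor of the $\mathbf S$-module $\bigwedge^pk^d$ in which $\lambda$ occurs. It is non-trivial, so $n=\dim V\geq2$, and it is irreducible under $Q$ by Zariski density.

Give $V$ the supremum norm for some basis, and let $v$ be an eigenvector for $\lambda$. By the Jordan decomposition, $\lambda^{-m}\gamma^m$ converges as $m\to\infty$ to a projection $\xi\mapsto f(\xi)v$, where $f\in V^*$. By irreducibility there are $h_1,\dots,h_n\in Q$ such that the functionals $f\circ h_a$ span $V^*$. Hence there is $\delta>0$ with $\max_a|f(h_a\xi)|\geq\delta\|\xi\|$ for all $\xi\in V$. For $\varepsilon>0$, let $O_\varepsilon$ be the set of lines spanned by vectors within distance $\varepsilon$ of $v$. It follows that, for $m$ large enough depending on $\varepsilon$, every line in $V$ is sent into $O_\varepsilon$ by one of the $n$ elements $\gamma^mh_a$.

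Let $D\subseteq Q$ be finite, and write $[v]$ for the line spanned by $v$. The group $\mathbf S$ is simple as an abstract group and does not fix $[v]$, so it acts faithfully on the orbit of $[v]$. For distinct $g,g'\in D$, the set $\{c\in\mathbf S\colon gc[v]=g'c[v]\}$ is therefore a proper Zariski closed subset. As $\mathbf S$ is irreducible and $Q$ is dense, there is $c\in Q$ such that the lines $gc[v]$, for $g\in D$, are distinct. Choose $\varepsilon$ so that the sets $gcO_\varepsilon$ are pairwise disjoint, choose $m$ as above, and put $A=\{q\in Q\colon q[v]\in cO_\varepsilon\}$. Then the sets $gA$, for $g\in D$, are pairwise disjoint, and $Q=\bigcup_{a\leq n}(c\gamma^mh_a)^{-1}A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $G$ is countable, we may assume that $G\subseteq\mathrm{GL}_d(k)$ with $k$ countable and algebraically closed. Let $\mathbf G$ be the identity component of the Zariski closure of $G$. The subgroup $G_0=G\cap\mathbf G$ has finite index in $G$ and is dense in $\mathbf G$. Let $\mathbf U$ be the unipotent radical of $\mathbf G$. The reductive group $\mathbf G/\mathbf U$ is the product of its centre and of pairwise commuting almost simple normal subgroups $\mathbf L_1,\dots,\mathbf L_p$. Let $\pi_i\colon\mathbf G\to\mathbf S_i$ be the natural surjection onto the adjoint group of $\mathbf L_i$. Let $I$ be the set of indices $i$ for which $\pi_i(G_0)$ is non-amenable. It is non-empty, because $\bigcap_i\ker\pi_i$ is solvable. Put
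\[
N=G_0\cap\mathbf U,\qquad M=G_0\cap\bigcap_{i\in I}\ker\pi_i,\qquad H_0=G_0\cap\bigcap_{i\notin I}\ker\pi_i .
\]

We check the hypotheses of Theorem~\ref{thm:general}. The group $N\subseteq M$ is nilpotent, which gives (1). Condition (2) follows from Lemmas~\ref{lma:simple} and~\ref{lma:intersect}. Up to the centre, the image of $M$ in $\mathbf G/\mathbf U$ lies in $\prod_{i\notin I}\mathbf L_i$, and that of $H_0$ lies in $\prod_{i\in I}\mathbf L_i$. These commute, so $[H_0,M]\subseteq N$. Finally, $G_0/H_0$ is amenable and $G_0/M$ is not, so $H_0$ has infinite image in $G_0/M$. This gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kirchberg}]
By amenability, the full and reduced crossed products agree and are nuclear (\cite{AD}), and they satisfy the UCT (\cite{Tu}). By minimality and topological freeness, the crossed product is simple (\cite{AS}). Pure infiniteness follows from comparison as in \cite{Ma}; we recall the argument. Every non-zero positive element $a$ Cuntz dominates a non-zero positive function $f\in C(X)$ (\cite[Lemma 3.2]{RS}). Choose $\delta>0$ such that $U=\{x\colon f(x)>\delta\}$ is non-empty. By Theorem~\ref{thm:linear}, there is $(V_i,g_i)$ witnessing $X\prec^1U$. Let $(h_i)$ be a partition of unity subordinate to $(V_i)$. Then $v=\sum_iu_{g_i}h_i^{1/2}$ satisfies $v^*fv\geq\delta1$. Thus $1\precsim f\precsim a$, and the crossed product is purely infinite.
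\end{proof}

\begin{proof}[Example~\ref{eg:more}]
Acylindrically hyperbolic groups are infinite and have paradoxical towers (\cite[Section 4]{GGKN}), so they have bounded towers. For (1), apply Theorem~\ref{thm:general} with $N=M=\bigoplus_QA$, which has locally subexponential growth.

For (2), let $G$ be such a subgroup. By Ivanov's structure theory \cite{Ivanov}, it has a finite index subgroup $G_0$ with homomorphisms $\pi_1,\dots,\pi_p$ to mapping class groups of subsurfaces, such that $\bigcap_i\ker\pi_i$ is central in $G_0$ and each $\pi_i(G_0)$ either is trivial or contains a pseudo-Anosov element. By \cite{BF,Osin}, each $\pi_i(G_0)$ is virtually cyclic or acylindrically hyperbolic. The second case occurs, since $G$ is non-amenable. Let $M$ be the intersection of the kernels of the maps $\pi_i$ for which it occurs. Then $G_0/M$ is infinite, and has bounded towers by Lemma~\ref{lma:intersect}. The group $M$ is a central extension of a virtually abelian group, and so is virtually nilpotent. Theorem~\ref{thm:general} now applies with $N=M$.
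\end{proof}

\end{document}
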